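\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\rest}{{\upharpoonright}}

\title{Martin's Axiom, a Large Continuum and Definable Wellorders of $H(\omega_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

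\begin{document}
\maketitle

\begin{abstract}
We show that over any model of $\CH$, for any $\kappa=\kappa^{<\kappa}>\aleph_1$, one can force Martin's Axiom and $2^{\aleph_0}=\kappa$ together with a wellorder of $H(\omega_2)$ which is definable over $H(\omega_2)$ without parameters. In particular, $\MA+2^{\aleph_0}=\aleph_3$ with a lightface $\Delta^2_1$ wellorder of the reals is compatible with large cardinals. Without Martin's Axiom, we obtain such a wellorder of $H(\omega_2)$ for all admissible values of $2^{\aleph_0}$ and $2^{\aleph_1}$.
\end{abstract}

\section{Introduction}

How simply the reals can be wellordered depends both on the large cardinals which exist and on the size of the continuum. Recall that a relation on the reals is (lightface) $\Sigma^2_1$ if it has a definition of the form $\exists X\subset H(\omega_1)\,\big((H(\omega_1),\in,X)\models\varphi\big)$ without parameters. It is $\Delta^2_1$ if it and its complement are both $\Sigma^2_1$.

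\begin{definition}
A relation on $H(\omega_2)$ is \emph{lightface definable} if it is definable over $(H(\omega_2),\in)$ by a formula without parameters.
\end{definition}

Under $\MA_{\omega_1}$, every lightface definable relation on the reals is $\Delta^2_1$, by an argument of Solovay (see \cite{AS3}).

In generic extensions of $L$ one can have projective wellorders. Harrington \cite{Har} obtained a boldface $\Delta^1_3$ wellorder together with $\MA$. Fischer, Friedman and Zdomskyy \cite{FFZ} obtained a lightface one with $\MA$ and $2^{\aleph_0}=\aleph_3$; see also \cite{Ho2}. These constructions cannot work over an arbitrary ground model, since large cardinals rule out wellorders of the reals in $L(\mathbb R)$ (see \cite{SW}).

In the presence of large cardinals, Woodin's $\Sigma^2_1$-absoluteness theorem shows that $\CH$ excludes even a $\Sigma^2_1$ wellorder. This raises the problem, discussed in \cite{AS3}, of what happens for the other values of the continuum. Following work of Woodin and of Solovay, Abraham and Shelah forced $\MA$ with a $\Delta^2_1$ wellorder in two cases. In \cite{AS2} the continuum is an inaccessible cardinal of the ground model. In \cite{AS3} it is $\aleph_2$, and the wellorder is lightface definable. Lightface definable wellorders of all of $H(\omega_2)$ have been forced together with $\mathsf{PFA}^{++}$ by Asper\'o \cite{As2}, with Martin's Maximum by Larson \cite{La}, with $\mathsf{GCH}$ by Asper\'o and Friedman \cite{AF}, and with $\CH$ and a large $2^{\aleph_1}$ by Asper\'o, Holy and L\"ucke \cite{AHL}.

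All these lightface constructions which are compatible with arbitrary large cardinals give $2^{\aleph_0}\le\aleph_2$. As far as we know, it has remained open whether this bound is necessary, and also whether large cardinals permit a $\Delta^2_1$ wellorder with $\MA$ and $2^{\aleph_0}=\aleph_3$. The difficulty is that the coding forcings are iterated with countable support, and such iterations do not produce more than $\aleph_2$ reals. The purpose of this article is to settle both problems.

\begin{theorem*}
Assume $\CH$ and let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$. There is a cofinality preserving forcing of size $\kappa$ which forces $\MA_{\omega_1}$, $2^{\aleph_0}=\kappa$, a lightface definable wellorder of $H(\omega_2)$, and a $\Delta^2_1$ wellorder of the reals. If $\kappa^{<\kappa}=\kappa$, it can be chosen to force full $\MA$.
\end{theorem*}

If we do not ask for Martin's Axiom, we can prescribe $2^{\aleph_0}$ and $2^{\aleph_1}$ separately. The new case in the next theorem is $\kappa>\aleph_1$; for $\kappa=\aleph_1$ see \cite{AHL}.

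\begin{theorem*}
Assume $\CH$ and let $\kappa\le\lambda$ be infinite cardinals with $\kappa^{\aleph_0}=\kappa$ and $\lambda^{\aleph_1}=\lambda$. There is a cofinality preserving forcing of size $\lambda$ which forces $2^{\aleph_0}=\kappa$, $2^{\aleph_1}=\lambda$ and a lightface definable wellorder of $H(\omega_2)$.
\end{theorem*}

The hypotheses concern only cardinal arithmetic. For $\kappa=\aleph_3$, say, they can be arranged by small forcing over any model. By the L\'evy--Solovay theorem, large cardinals above the size of the forcings survive.

The idea is to finish all the countable support coding before any real is added. We build a model $W$ of $\CH$ with a long sequence of subsets of $\omega_1$ whose lightface definition remains correct in \emph{every} ccc extension. The rest can then be done with ccc forcing.

Sections 1.1 and 1.2 collect preliminaries. The model $W$ is built in Sections 1.3 and 1.4, and the first theorem is proved in Section 1.5. The second theorem is derived in Section 2.

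\subsection{Notation}

Stronger conditions are smaller. When we speak of the size of a forcing we allow passing to a dense subset. If $\delta$ is a limit ordinal, clear from the context, and $x\subset\delta$, then $x\subset^*y$ means that $x\setminus y$ is bounded in $\delta$. A set $X\subset\omega_1$ \emph{codes} $x\in H(\omega_2)$ if, read as a binary relation via G\"odel pairing, it is isomorphic to $\in$ on the transitive closure of $\{x\}$.

We write $\theta$ for a sufficiently large regular cardinal, and equip $H(\theta)$ with a wellorder $<_\theta$. A \emph{chain} is a continuous sequence $(M_\nu:\nu<\omega_1)$ of countable elementary submodels of $(H(\theta),\in,<_\theta)$ such that $(M_\mu:\mu\le\nu)\in M_{\nu+1}$ for all $\nu$. The \emph{club of the chain} is the set of limit ordinals $\gamma$ with $M_\gamma\cap\omega_1=\gamma$. Our models are always assumed to contain the forcing under discussion and the objects from which it is defined. An \emph{$M$-generic filter} for $\PP$ is a filter on $\PP\cap M$ which meets every dense set in $M$. If $M$ is countable, a lower bound of such a filter forces $M\cap\omega_1$ into every club which has a name in $M$.

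\subsection{The forcings we need}

Let $F\subset\omega_1$ be stationary. A forcing is \emph{$F$-complete} if every $M$-generic filter has a lower bound whenever $M\prec H(\theta)$ is countable and $M\cap\omega_1\in F$. Every $\sigma$-closed forcing has this property. The notion and the next lemma are standard (see \cite{Sh}).

\begin{lemma}\label{complete}
An $F$-complete forcing adds no $\omega$-sequences of ordinals and preserves Suslin trees.
\end{lemma}

\begin{proof}
A lower bound of an $M$-generic filter decides every name in $M$ for an $\omega$-sequence of ordinals. This gives the first claim.

Let $\dot a$ be a name for a maximal antichain of a Suslin tree $T$. Take a countable $M$ containing $T$ and $\dot a$ with $\delta=M\cap\omega_1\in F$. Let $p\in M$ be a condition and let $t\in T$ have height $\delta$. Consider the nodes which some $q\le p$ forces to extend a member of $\dot a$. They form a dense open set in $M$, so this set includes a level below $\delta$. Hence some $q\le p$ in $M$ forces that $t$ extends a member of $\dot a$. Below any given condition in $M$ we can therefore build an $M$-generic filter which takes care of all the countably many $t$ of height $\delta$. Its lower bound forces that $\dot a$ is countable.
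\end{proof}

Our Suslin trees will be normal, in particular splitting. We write $T^t$ for the cone of $T$ above $t$.

\begin{definition}
A sequence $(T_\xi:\xi<\lambda)$ of Suslin trees is \emph{free} if $\prod_{k<n}T_{\xi_k}^{t_k}$ is ccc whenever the pairs $(\xi_k,t_k)$, $k<n$, are distinct and the nodes $t_k\in T_{\xi_k}$ all have the same height.
\end{definition}

Jech's forcing consists of the countable normal subtrees of $2^{<\omega_1}$ of successor height, ordered by end-extension. The following is well known.

\begin{fact}\label{jech}
Assume $\CH$. The countable support product of $\lambda$ copies of Jech's forcing is $\sigma$-closed, has the $\aleph_2$-cc and adds a free sequence $(T_\xi:\xi<\lambda)$.
\end{fact}

\begin{proof}
We recall the argument for freeness. Let $p$ force that $\dot a$ is a maximal antichain in the levelwise product of the cones $\dot T_{\xi_k}^{t_k}$. Take a countable $M$ containing these objects and an $M$-generic filter containing $p$. The filter determines trees of height $M\cap\omega_1$ for $\xi\in M\cap\lambda$, and a maximal antichain $a$ in the corresponding product.

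For each of these trees and each of its nodes, choose a cofinal branch through that node. Do this by a simultaneous recursion of length $\omega$, so that any $n$ of the chosen branches which pass through $t_0,\dots,t_{n-1}$ respectively also pass through a member of $a$. This is possible because there are countably many requirements, and each concerns $n$ branches with distinct indices. Placing the branches on top of the trees gives a condition which forces $\dot a=a$.
\end{proof}

Let $\Sp(T)$ be the forcing of finite partial specializing functions from $T$ to $\omega$. It is ccc if $T$ has no uncountable branch \cite{BMR}. We also use that a finite support product is ccc as soon as all its finite subproducts are.

\begin{lemma}\label{lottery}
If $(T_\xi:\xi<\lambda)$ is free, then the finite support product of the lottery sums $T_\xi\oplus\Sp(T_\xi)$ is ccc.
\end{lemma}

\begin{proof}
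It suffices to consider $\prod_{\xi\in u}T_\xi\times\prod_{\xi\in v}\Sp(T_\xi)$ for disjoint finite sets $u,v$. The first factor is ccc and leaves each $T_\xi$, $\xi\in v$, Suslin. The second factor specializes the disjoint union of these trees, so it is ccc in the extension by the first.
\end{proof}

Finally, for $N\subset\omega_1$ with unbounded complement, $\mathbb C(N)$ denotes the forcing of closed bounded subsets of $\omega_1\setminus N$, ordered by end-extension. It adds a club disjoint from $N$.

\subsection{The ground model $V_0$}

Assume $\CH$ and fix an infinite $\lambda$ with $\lambda^{\aleph_1}=\lambda$, so that $\operatorname{cf}(\lambda)>\omega_1$. After forcing as in Fact \ref{jech}, we may assume that $V$ contains a free sequence $(T_\xi:\xi<\lambda)$. Fix an enumeration $(x_\nu:\nu<\omega_1)$ of the bounded subsets of $\omega_1$.

We first add a Kurepa tree with labelled levels, using a variant of Stewart's forcing. A condition in $\KK$ has a \emph{height} $\gamma<\omega_1$ and consists of:
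\begin{itemize}
\item countable sets $K_\alpha\subset2^\alpha$ for $\alpha\le\gamma$, whose union is closed under initial segments;
\item a nonempty countable \emph{index set} $a\subset\lambda$, and nodes $b_\xi\in K_\gamma$ for $\xi\in a$;
\item a function $\ell$ on a set of limit ordinals $\le\gamma$, with $\ell(\delta)\in K_\delta\times K_\delta\times\omega_1$.
\end{itemize}
A stronger condition end-extends the sequence of levels, leaves $\ell\rest(\gamma+1)$ unchanged, enlarges $a$ and extends each $b_\xi$. The forcing $\KK$ is $\sigma$-closed and has size $\lambda$. It has the $\aleph_2$-cc by a $\Delta$-system argument. It adds a tree $K$ with countable levels, pairwise distinct cofinal branches $b_\xi\in2^{\omega_1}$ for $\xi<\lambda$, and a labelling $\ell$. Put
\[
\Lambda(\xi,\zeta,\alpha)=\{\delta\in\dom\ell:\ell(\delta)=(b_\xi\rest\delta,b_\zeta\rest\delta,\alpha)\},
\]
and let $\Lambda(\xi,\zeta)=\bigcup_{\alpha<\omega_1}\Lambda(\xi,\zeta,\alpha)$. For distinct pairs, the sets $\Lambda(\xi,\zeta)$ have bounded intersection.

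In the extension by $\KK$, fix a set $A\subset\omega_1$ which codes $(K,\ell)$. Our second forcing $\EE$ writes $A$ into the order types of a club sequence. A condition has a height $\gamma<\omega_1$ and consists of a sequence $(E_\delta:\delta\in s)$, where $s\subset(\gamma+1)\setminus\dom\ell$ and, for $\delta\in s$:
\begin{enumerate}
\item[(E1)] $E_\delta$ is club in $\delta$ and has order type $\omega^{\alpha+1}$ for some $\alpha\in A$;
\item[(E2)] $E_\delta$ is disjoint from $s\cup\dom\ell$;
\item[(E3)] if $\beta<\beta'$ are in $E_\delta$, then $E_\delta\cap(\beta+1)=x_\nu$ for some $\nu<\beta'$.
\end{enumerate}
The order is end-extension. This forcing is $\sigma$-closed and has size $\aleph_1$.

Let $V_0$ be the extension by $\KK*\dot\EE$, and let $(E_\delta:\delta\in S)$ be the generic sequence. We set $E_\delta=\emptyset$ for $\delta\notin S$, and
\[
S_\alpha=\{\delta\in S:\otp(E_\delta)=\omega^{\alpha+1}\},\qquad F=\omega_1\setminus(S\cup\dom\ell).
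\]
Thus $F$, $S$ and $\dom\ell$ partition $\omega_1$, and every $E_\delta$ is a subset of $F$. Let $\mathcal S$ be the set of countable $y\subset\lambda$ such that $\delta=y\cap\omega_1$ is an ordinal in $F$ and $K_\delta=\{b_\xi\rest\delta:\xi\in y\}$.

\begin{lemma}\label{Vzero}
The following hold in $V_0$.
\begin{enumerate}
\item $\mathcal S$ is stationary in $[\lambda]^{\omega}$. In particular $F$ is stationary.
\item Every $\Lambda(\xi,\zeta,\alpha)$ is stationary.
\item For every $\alpha\in A$ and every club $C$ there is $\delta\in S_\alpha$ with $E_\delta\subset C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the dense set of conditions $(k,\check e)$ in which $k$ and $e$ have the same height. Suppose that the heights of a countable descending sequence of such conditions increase strictly to a limit $\delta$. The sequence has a \emph{canonical lower bound} of height $\delta$: take unions, let $K_\delta$ consist just of the resulting nodes $b_\xi$, and put $\delta$ into neither $s$ nor $\dom\ell$. We may instead give $\delta$ any label, or put $\delta$ into $s$ with any $E_\delta$ for which (E1)--(E3) are forced.

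For (1), let $\dot f$ name a function $[\lambda]^{<\omega}\to\lambda$. Below a given condition build a descending sequence $(p_n:n<\omega)$ with strictly increasing heights $\gamma_n$ and index sets $a_n$. Arrange that $p_{n+1}$ decides $\dot f\rest[a_n]^{<\omega}$ with values in $a_{n+1}$, that $\gamma_n\subset a_{n+1}$, and that $a_n\cap\omega_1\subset\gamma_{n+1}$. The canonical lower bound forces that $\bigcup_na_n$ is in $\mathcal S$ and is closed under $\dot f$.

For (2), let $\dot C$ name a club. Build $(p_n:n<\omega)$ with $\xi,\zeta\in a_0$, such that $p_{n+1}$ forces some ordinal between $\gamma_n$ and $\gamma_{n+1}$ into $\dot C$. Give $\sup_n\gamma_n$ the required label.

For (3), start with a condition which forces $\alpha\in\dot A$. Build a descending sequence $(p_\iota:\iota<\omega^{\alpha+1})$ with strictly increasing, continuous heights $\gamma_\iota$, such that $p_\iota$ forces $\gamma_\iota\in\dot C\cap\dot F$, and $\{\gamma_\mu:\mu\le\iota\}=x_\nu$ for some $\nu<\gamma_{\iota+1}$. At $0$ and at successors, go sufficiently high and then take the canonical lower bound of an $\omega$-sequence as in (2). At limits take the canonical lower bound. In the end put $\delta=\sup_\iota\gamma_\iota$ into $s$, with $E_\delta=\{\gamma_\iota:\iota<\omega^{\alpha+1}\}$.
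\end{proof}

\subsection{Coding over $V_0$ to produce $W$}

In $V_0$ we define a countable support iteration $(\PP_i:i\le\lambda)$ whose $i$-th factor is $\mathbb C(N_i)$. We write $C_i$ for the club which this factor adds. Split $\lambda$ into three sets of size $\lambda$, the stages of types (a), (b) and (c), with $0$ of type (a). Fix a bijection which attaches the pairs $(\xi,\zeta)$ with $\zeta\le\xi<\lambda$ to the stages of type (c).
\begin{enumerate}
\item[(a)] We let $N_i=\emptyset$.
\item[(b)] The bookkeeping provides a $\PP_i$-name for a club $D_i$, and we let $N_i=\{\delta\in S:E_\delta\not\subset^*D_i\}$.
\item[(c)] Let $(\xi,\zeta)$ be attached to $i$. If $\zeta<\xi$, we let $N_i=\Lambda(\xi,\zeta)$. If $\zeta=\xi$, the bookkeeping provides a $\PP_i$-name for a set $X_\xi\subset\omega_1$, and we let $N_i=\bigcup_{\alpha\in X_\xi}\Lambda(\xi,\xi,\alpha)$.
\end{enumerate}
Let $W_i$ be the extension of $V_0$ by $\PP_i$, and let $W=W_\lambda$. We choose the bookkeeping so that:
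\begin{itemize}
\item every club of $W$ is some $D_i$;
\item $X_{2\xi}$ codes $T_\xi$ for every $\xi<\lambda$;
\item every subset of $\omega_1$ in $W$ is some $X_{2\xi+1}$.
\end{itemize}
Corollary \ref{basic}, whose proof does not depend on the bookkeeping, shows that this can be done.

Work in some $W_i$, and let $\PP^i$ be the countable support iteration of the factors with indices in $[i,\lambda)$. For $i=0$ this is $\PP_\lambda$. The case $i=0$ of the next lemma implies that no countable sets of ordinals are added, so for every $i$ we can identify $\PP^i$ with the quotient leading from $W_i$ to $W$.

Let $M\prec H(\theta)^{W_i}$ be countable, let $\delta=M\cap\omega_1$, and let $g$ be an $M$-generic filter for $\PP^i$. For $j\in M\cap[i,\lambda)$ put
\[
c_j(g)=\{\gamma<\delta:\text{some }p\in g\text{ forces }\gamma\in\dot C_j\}.
\]
We call $j$ \emph{harmless for $g$} in each of the following cases:
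\begin{itemize}
\item $j$ has type (a).
\item $j$ has type (b), and either $\delta\notin S$, or every sufficiently large $\gamma\in E_\delta$ is forced into $\dot D_j$ by some member of $g$.
\item $j$ has type (c) with pair $(\xi,\zeta)$, and $\delta\notin\Lambda(\xi,\zeta)$.
\item $j$ has type (c) with pair $(\xi,\xi)$, $\delta\in\Lambda(\xi,\xi,\alpha)$, and some member of $g$ forces $\alpha\notin\dot X_\xi$.
\end{itemize}
If $\delta\in F$, then every $j$ is harmless.

\begin{lemma}\label{bound}
If all $j\in M\cap[i,\lambda)$ are harmless for $g$, then $g$ has a lower bound $q$ with support $M\cap[i,\lambda)$ such that $q(j)$ is the check name for $c_j(g)\cup\{\delta\}$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that $q\rest j$ is a condition below $p\rest j$ for all $p\in g$. The supports of members of $g$ are subsets of $M$, so only the step from $j\in M$ to $j+1$ needs an argument.

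Let $p\in g$. Members of $g$ decide whether $p(j)$ is empty and, if it is not, the value $\beta<\delta$ of its maximum. They also decide each statement $\gamma\in p(j)$ for $\gamma\le\beta$. Hence $q\rest j$ forces that $p(j)$ is empty or equal to $c_j(g)\cap(\beta+1)$. By genericity the ordinals $\beta$ which arise are cofinal in $\delta$. So $c_j(g)\cup\{\delta\}$ is closed, and it is forced to end-extend every $p(j)$. Since $j$ is harmless, $q\rest j$ forces $\delta\notin\dot N_j$, as needed.
\end{proof}

\begin{corollary}\label{basic}
$\PP_\lambda$ is $F$-complete, has the $\aleph_2$-cc and has size $\lambda$. Every subset of $H(\omega_1)$ in $W$ lies in some $W_i$ with $i<\lambda$. In $W$ we have $\CH$ and $2^{\aleph_1}=\lambda=\lambda^{\aleph_1}$, and $(T_\xi:\xi<\lambda)$ is free.
\end{corollary}

\begin{proof}
Lemma \ref{bound} gives $F$-completeness. It also shows that the conditions whose coordinates are check names are dense. There are $\lambda$ of them, and two of them are compatible if they agree on the intersection of their supports. So $\CH$ and the $\Delta$-system lemma give the $\aleph_2$-cc. The claims about subsets of $H(\omega_1)$ and cardinal arithmetic follow by counting names, using $\operatorname{cf}(\lambda)>\omega_1$. Freeness says that certain levelwise products are Suslin trees, so by Lemma \ref{complete} it is preserved by $\KK*\dot\EE$ and by $\PP_\lambda$.
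\end{proof}

The next lemma provides generic filters also when $\delta\in S$. It provides uncountably many of them which are almost disjoint outside $E_\delta$, and this is what will let us handle arbitrary ccc extensions.

\begin{lemma}\label{many}
Let $i$ have type (a) and work in $W_i$. Let $(M_\nu:\nu<\omega_1)$ be a chain with club $C$, and let $p\in\PP^i\cap M_0$. Let $\delta$ be a limit point of $C$ with $E_\delta\subset^*C$. Then there are $M_\delta$-generic filters $g^\iota$, $\iota<\omega_1$, containing $p$, such that:
\begin{enumerate}
\item every stage of type (b) in $M_\delta\cap[i,\lambda)$ is harmless for $g^\iota$;
\item $c_i(g^\iota)\cap c_i(g^{\iota'})\subset^*E_\delta$ whenever $\iota\ne\iota'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_\nu=M_\nu\cap\omega_1$. Fix $h:\omega_1\to\omega$ in $M_0$ which takes every value cofinally often below every limit ordinal. Fix an increasing sequence $(\beta_n:n<\omega)$ in $C$ with supremum $\delta$. For $f\in\omega^\omega$ put
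\[
I_f=\bigcup_{n<\omega}\{\nu\in[\beta_n,\beta_{n+1}):h(\nu)=f(n)\},\qquad
O_f=\bigcup_{\nu\in I_f}(\delta_\nu,\delta_{\nu+1}).
\]
The set $I_f$ is cofinal in every $\gamma\in C\cap(\beta_0,\delta]$. For $\beta<\delta$ we have $I_f\cap\beta\in M_{\beta+1}$, because only finitely many $\beta_n$ and $f(n)$ are involved. If $f$ and $f'$ are eventually different, then $O_f\cap O_{f'}$ is bounded in $\delta$. There are $\aleph_1$ pairwise eventually different functions. So it suffices to find, for each $f$, an $M_\delta$-generic filter $g\ni p$ which satisfies (1) and
\[
c_i(g)\subset p(i)\cup O_f\cup E_\delta .
\]
Here we regard the first coordinate of a condition in $\PP^i$ as an actual closed set. We start with the following claim.
\begin{enumerate}
\item[$(*)$] If $\gamma\in C\cap(\beta_0,\delta]$ and $r\in\PP^i\cap M_\gamma$, then there is an $M_\gamma$-generic filter $g\ni r$ with $c_i(g)\subset r(i)\cup O_f$.
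\end{enumerate}
List the dense sets in $M_\gamma$ as $(\mathcal D_n:n<\omega)$ and let $r_0=r$. Given $r_n\in M_\gamma$, choose $\nu\in I_f\cap\gamma$ with $r_n,\mathcal D_n\in M_\nu$. Add the point $\delta_\nu+1$ to $r_n(i)$, which is allowed since $N_i=\emptyset$. Then extend inside $M_{\nu+1}$ to some $r_{n+1}\in\mathcal D_n$. All new points of $r_{n+1}(i)$ lie in $(\delta_\nu,\delta_{\nu+1})$. The filter generated by the $r_n$ witnesses $(*)$.

If $\delta\notin S$, we apply $(*)$ with $\gamma=\delta$ and $r=p$, and we are done. So suppose $\delta\in S$. Let $E$ be a nonempty final segment of $E_\delta$ contained in $C\setminus(\beta_0+1)$. By recursion on $\gamma\in E$ we define increasing $M_\gamma$-generic filters $g_\gamma$. Since $\gamma\in F$, the filter $g_\gamma$ has the lower bound described in Lemma \ref{bound}, which we call $q_\gamma$.
\begin{itemize}
\item If $\gamma=\min E$, let $g_\gamma$ be the $<_\theta$-least witness to $(*)$ for $r=p$.
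\item If $\gamma$ is the successor of $\beta$ in $E$, let $g_\gamma$ be the $<_\theta$-least witness to $(*)$ for $r=q_\beta$.
\item If $\gamma$ is a limit point of $E$, let $g_\gamma=\bigcup_{\beta\in E\cap\gamma}g_\beta$. It is $M_\gamma$-generic by continuity of the chain.
\end{itemize}
In the second case we must check that $q_\beta\in M_\gamma$. The recursion up to $\beta$ is definable from elements of $M_0$ together with $(M_\nu:\nu\le\beta)$, $I_f\cap\beta$ and $E\cap(\beta+1)$. The first two are in $M_{\beta+1}\subset M_\gamma$. The third is a final segment of $E_\delta\cap(\beta+1)$, which by (E3) is $x_\nu$ for some $\nu<\gamma$. So it is in $M_\gamma$ as well.

Let $g=\bigcup_{\gamma\in E}g_\gamma$. Then $g$ is $M_\delta$-generic, and by induction $c_i(g)\subset p(i)\cup O_f\cup E$. Let $j\in M_\delta\cap[i,\lambda)$ have type (b). For all sufficiently large $\gamma\in E$ we have $j\in M_\gamma$, and then $q_\gamma\in g$ forces $\gamma\in\dot D_j$. So $j$ is harmless for $g$.
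\end{proof}

\subsubsection{Properties of $W$}

We first check that the iteration destroys only the intended stationary sets.

\begin{lemma}\label{stationary}
The following hold in $W$, and hence in every ccc extension of $W$.
\begin{enumerate}
\item $\mathcal S$ is stationary, and $S_\alpha$ is stationary for every $\alpha\in A$.
\item For $\xi\neq\zeta$, the set $\Lambda(\xi,\zeta)$ is nonstationary if and only if $\zeta<\xi$.
\item $\Lambda(\xi,\xi,\alpha)$ is nonstationary if and only if $\alpha\in X_\xi$.
\item For every club $C$, the set $\{\delta\in S:E_\delta\not\subset^*C\}$ is nonstationary.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (4) and the ``if'' parts of (2) and (3) hold by construction. For the rest we argue in $V_0$, below an arbitrary condition $p$.

Let $\dot f$ name a function $[\lambda]^{<\omega}\to\lambda$. Choose $M\ni p,\dot f$ with $M\cap\lambda\in\mathcal S$. A lower bound of an $M$-generic filter containing $p$ forces that $M\cap\lambda$ is closed under $\dot f$. So $\mathcal S$ stays stationary.

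Now let $\dot D$ name a club. For $\alpha\in A$, take a chain with $p,\dot D\in M_0$ and with club $C$. By Lemma \ref{Vzero} there is $\delta\in S_\alpha$ with $E_\delta\subset C$. Lemma \ref{many} for $i=0$ gives an $M_\delta$-generic filter containing $p$ for which the stages of type (b) are harmless. The stages of type (c) are harmless since $\delta\notin\dom\ell$. The lower bound forces $\delta\in\dot D$.

Next suppose that $\xi<\zeta$, or that $\xi=\zeta$ and $p$ forces $\alpha\notin\dot X_\xi$. Choose $M\ni p,\dot D,\xi,\zeta,\alpha$ with $\delta=M\cap\omega_1\in\Lambda(\xi,\zeta,\alpha)$. Branches with distinct indices in $M$ differ below $\delta$. So $(\xi,\zeta)$ is the only pair $(\xi',\zeta')\in M$ with $\delta\in\Lambda(\xi',\zeta')$. Also $\delta\notin S$. Hence all stages are harmless for any $M$-generic filter containing $p$, and its lower bound forces $\delta\in\dot D$.

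The statements pass to ccc extensions because ccc forcing is proper and every club of such an extension contains a club of $W$.
\end{proof}

\begin{lemma}\label{avoid}
In $W$, let $R$ be a stationary set of countable limit ordinals, and let $\mathcal A_\delta\subset P(\delta)$ for $\delta\in R$. Suppose that no $\mathcal A_\delta$ contains a sequence $(y_\iota:\iota<\omega_1)$ with $y_\iota\cap y_{\iota'}\subset^*E_\delta$ for all $\iota\ne\iota'$. Then there is a club $C^*$ such that $\{\delta\in R:C^*\cap\delta\notin\mathcal A_\delta\}$ is stationary.
\end{lemma}

\begin{proof}
If $R$ has stationary intersection with some $\Lambda(\xi,\zeta)$, replace $R$ by this intersection. In either case there is now at most one pair for which $R\cap\Lambda(\xi,\zeta)$ is stationary. Choose a stage $i$ of type (a) such that $R$ and $(\mathcal A_\delta:\delta\in R)$ are in $W_i$, and $R\cap\Lambda(\xi,\zeta)$ is nonstationary in $W$ for every pair attached to a stage $j\ge i$. We show that $\PP^i$ forces over $W_i$ that $C^*=C_i$ works.

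In $W_i$, let $p\in\PP^i$, let $\dot D$ name a club, and take a chain with $p,\dot D\in M_0$ and with club $C$. We claim that there is $\delta\in R$ such that:
\begin{itemize}
\item $\delta$ is a limit point of $C$, and $E_\delta\subset^*C$;
\item $\delta\notin\Lambda(\xi,\zeta)$ for every pair attached to a stage in $M_\delta\cap[i,\lambda)$.
\end{itemize}
These properties are absolute between $W_i$ and $W$, so we may look for $\delta$ in $W$. There the first holds for all but nonstationarily many $\delta$, by Lemma \ref{stationary}(4). The second holds for all but nonstationarily many $\delta\in R$, by the choice of $i$ and Fodor's lemma. This proves the claim.

Back in $W_i$, take filters $g^\iota$ for this $\delta$ as in Lemma \ref{many}. By the hypothesis on $\mathcal A_\delta$ there is $\iota$ with $c_i(g^\iota)\notin\mathcal A_\delta$. All stages in $M_\delta\cap[i,\lambda)$ are harmless for $g^\iota$. Its lower bound extends $p$, and it forces $\delta\in\dot D$ and $\dot C_i\cap\delta=c_i(g^\iota)$.
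\end{proof}

We can now recover $A$. Coding a set by the order types of strongly guessing sequences is due to Asper\'o \cite{As1} (see also \cite{AF}), and maximal strongly guessing ladders were used by Abraham and Shelah \cite{AS3}. The additional point here is that maximality survives every ccc forcing.

\begin{definition}
Let $R\subset\omega_1$ be a stationary set of limit ordinals. A sequence $(U_\delta:\delta\in R)$ is \emph{strongly guessing} if each $U_\delta$ is a cofinal subset of $\delta$ and, for every club $C$, we have $U_\delta\subset^*C$ for all but nonstationarily many $\delta\in R$.
\end{definition}

\begin{lemma}\label{maximal}
Let $W[G]$ be a ccc extension of $W$, and let $(U_\delta:\delta\in R')$ be strongly guessing in $W[G]$. Then $U_\delta\subset^*E_\delta$, and in particular $\delta\in S$, for all but nonstationarily many $\delta\in R'$.
\end{lemma}

\begin{proof}
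Suppose not. After shrinking $R'$ and replacing $U_\delta$ by $U_\delta\setminus E_\delta$, we have a strongly guessing sequence with $U_\delta\cap E_\delta=\emptyset$ for all $\delta\in R'$. Let $r$ force this. In $W$ define
\begin{align*}
R&=\{\delta:\exists r'\le r\ (r'\Vdash\delta\in\dot R')\},\\
\mathcal A_\delta&=\{y\subset\delta:\exists r'\le r\ (r'\Vdash\delta\in\dot R'\wedge\dot U_\delta\subset^*y)\}.
\end{align*}
The set $R$ is stationary. If $y,y'\in\mathcal A_\delta$ and $y\cap y'\subset^*E_\delta$, then the witnessing conditions are incompatible, since $\dot U_\delta$ is cofinal in $\delta$ and disjoint from $E_\delta$. By the ccc, the hypothesis of Lemma \ref{avoid} holds. Let $C^*$ be the club which that lemma provides.

Using the ccc again, we find a club $D\in W$ such that $r$ forces $\dot U_\delta\subset^*C^*$ for all $\delta\in D\cap\dot R'$. Then $C^*\cap\delta\in\mathcal A_\delta$ for every $\delta\in D\cap R$. This contradicts the choice of $C^*$.
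\end{proof}

Put $B=\{b_\xi:\xi<\lambda\}$, let $b_\zeta\lhd b_\xi$ if $\zeta<\xi$, and let $X(b_\xi)=X_\xi$.

\begin{theorem}\label{robust}
In every ccc extension of $W$, the set $B$, its wellorder $\lhd$ and the function $X$ are lightface definable. The defining formulas do not depend on the extension.
\end{theorem}

\begin{proof}
Work in a ccc extension. We claim that $\alpha\in A$ if and only if there is a stationary set $R$ such that:
\begin{enumerate}
\item[(i)] $R$ carries a strongly guessing sequence whose members all have order type $\omega^{\alpha+1}$;
\item[(ii)] no stationary subset of $R$ carries a strongly guessing sequence each of whose members has order type $\omega^\beta$ for some $\beta>\alpha+1$.
\end{enumerate}
Recall that every nonempty final segment of a set of order type $\omega^\beta$ again has order type $\omega^\beta$. If $\alpha\in A$, then $R=S_\alpha$ satisfies (i) by Lemma \ref{stationary}, and (ii) by Lemma \ref{maximal}. Conversely, let $R$ satisfy (i). By Lemma \ref{maximal}, all but nonstationarily many $\delta\in R$ are in $S$ and satisfy $\otp(E_\delta)\ge\omega^{\alpha+1}$. If $\alpha\notin A$, the inequality is strict by (E1), and these sets $E_\delta$ refute (ii). This proves the claim. So $A$, and with it $K$ and $\ell$, are lightface definable.

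Next, $B$ is the set of all cofinal branches of $K$. Indeed, let $b$ be such a branch. Since $\mathcal S$ is still stationary, there is a countable $M\prec H(\theta)$ containing $b$ and $(b_\xi:\xi<\lambda)$ with $M\cap\lambda\in\mathcal S$. For $\delta=M\cap\omega_1$ there is then $\xi\in M$ with $b\rest\delta=b_\xi\rest\delta$. By elementarity $b=b_\xi$.

Finally, $\Lambda(\xi,\zeta,\alpha)$ is uniformly definable from $\ell$, $b_\xi$, $b_\zeta$ and $\alpha$. So items (2) and (3) of Lemma \ref{stationary} define $\lhd$ and $X$.
\end{proof}

\begin{corollary}\label{criterion}
Suppose that in a ccc extension of $W$ there is a lightface definable partial function from $B$ onto $P(\omega_1)$. Then $H(\omega_2)$ has a lightface definable wellorder in that extension.
\end{corollary}

\begin{proof}
Assign to $x\in H(\omega_2)$ the $\lhd$-least branch whose value codes $x$, and compare these branches by $\lhd$.
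\end{proof}

\subsection{Iteration over $W$}

We now prove the first main theorem. Let $\kappa^{\aleph_1}=\kappa$ and build $W$ with $\lambda=\kappa$. The forcing so far has size $\kappa$ and the $\aleph_2$-cc, so if $\kappa^{<\kappa}=\kappa$ held at the start, it holds in $W$.

The posets used for Martin's Axiom might destroy trees $T_\xi$ before we have used them. We avoid this with a two-layer coding as in Hoffelner \cite{Ho1}. All the trees are first used to make Cohen generic objects definable, by adding branches to some and specializing the others. The actual coding is then done with these generic objects, which in our case are colorings of pairs. Patterns of Suslin and special trees were used for coding earlier in \cite{AS1}.

Fix a definable bijection $\pi:\omega_1\times[\omega_1]^2\to\omega_1$. For $\sigma<\kappa$, $\alpha<\omega_1$ and $s\in[\omega_1]^2$ put
\[
T(\sigma,\alpha,s)=T_{\omega_1\cdot\sigma+\pi(\alpha,s)}.
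\]
Let $\QQ$ be the ccc forcing of Lemma \ref{lottery}. A condition is a finite function $q$ on triples $(\sigma,\alpha,s)$. Its value at such a triple is either $(0,t)$ with $t\in T(\sigma,\alpha,s)$, or $(1,z)$ with $z\in\Sp(T(\sigma,\alpha,s))$. We call the first entry the \emph{side} chosen by $q$.

Let $G$ be $\QQ$-generic over $W$, and let $c_{\sigma,\alpha}(s)$ be the side which $G$ chooses at $(\sigma,\alpha,s)$. This gives colorings $c_{\sigma,\alpha}:[\omega_1]^2\to2$. In every ccc extension of $W[G]$ we have
\begin{equation}\label{read}
c_{\sigma,\alpha}(s)=0\quad\Leftrightarrow\quad T(\sigma,\alpha,s)\text{ has a cofinal branch.}
\end{equation}
In any such extension, let $Y_\sigma$ be the set of those $\alpha<\omega_1$ for which $\omega_1$ is a countable union of sets which are $1$-homogeneous for $c_{\sigma,\alpha}$.

We identify subsets of $\omega_1$ with their characteristic functions. For $Y\subset\omega_1$, let $\DD(\sigma,Y)$ consist of the finite partial functions $f:\omega_1\times\omega_1\to\omega$ such that
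\[
\beta\ne\beta'\text{ and }f(\alpha,\beta)=f(\alpha,\beta')\quad\Rightarrow\quad c_{\sigma,\alpha}(\{\beta,\beta'\})=Y(\alpha),
\]
ordered by reverse inclusion. The generic function is total, since a new value can always be used. For each $\alpha$ it splits $\omega_1$ into countably many sets which are $Y(\alpha)$-homogeneous for $c_{\sigma,\alpha}$. As long as $\omega_1$ is preserved there cannot be such splittings for both colors, since a $0$-homogeneous and a $1$-homogeneous set share at most one point. So after forcing with $\DD(\sigma,Y)$ we have $Y_\sigma=Y$, and this persists for as long as $\omega_1$ is preserved.

\begin{lemma}\label{fresh}
In $W[G]$, let $\RR$ be a ccc forcing of size less than $\kappa$, and let $\dot Y$ be an $\RR$-name for a subset of $\omega_1$. Then $\RR*\DD(\sigma,\dot Y)$ is ccc for all $\sigma<\kappa$ outside a set of size less than $\kappa$.
\end{lemma}

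\begin{proof}
We may assume that the underlying set of $\RR$ is an ordinal below $\kappa$ and that $\dot Y$ is a nice name. Since $\QQ$ is ccc, there is $J\subset\kappa$ of size less than $\kappa$ such that $\RR$ and $\dot Y$ lie in $W'=W[G\rest J]$. Here $G\rest J$ is the part of $G$ on the triples with first entry in $J$. Let $\QQ'$ be the remaining factor of $\QQ$, which is ccc in $W'$.

Some $q^*\in G\cap\QQ'$ forces over $W'$ that $\RR$ is ccc. Let $\QQ^*$ be the part of $\QQ'$ below $q^*$. Then $\QQ^*\times\RR$ is ccc in $W'$. Fix $\sigma\notin J$. It suffices to show that $(\QQ^*\times\RR)*\DD(\sigma,\dot Y)$ is ccc in $W'$.

This forcing has a dense set consisting of all triples $(q,r,f)$ such that $(q,r)\in\QQ^*\times\RR$, $f$ is a finite partial function from $\omega_1\times\omega_1$ to $\omega$, and:
\begin{itemize}
\item $r$ decides $\dot Y(\alpha)$ whenever $(\alpha,\beta)\in\dom f$;
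\item if $\beta\ne\beta'$ and $f(\alpha,\beta)=f(\alpha,\beta')$, then $q$ is defined at $(\sigma,\alpha,\{\beta,\beta'\})$, and the side it chooses there is the value of $\dot Y(\alpha)$ decided by $r$.
\end{itemize}
Let $(q_\iota,r_\iota,f_\iota)$, $\iota<\omega_1$, be such triples. Choose finite sets $u_\iota\subset\omega_1$ such that $\dom f_\iota\subset u_\iota\times u_\iota$, and $s\subset u_\iota$ for all $(\sigma',\alpha,s)\in\dom q_\iota$. After thinning out, the $u_\iota$ form a $\Delta$-system with root $u$, and the functions $f_\iota\rest(u\times u)$ are all equal. There are $\iota\ne\iota'$ such that $(q_\iota,r_\iota)$ and $(q_{\iota'},r_{\iota'})$ have a common extension $(q,r)$. We may take $\dom q=\dom q_\iota\cup\dom q_{\iota'}$.

The union $f=f_\iota\cup f_{\iota'}$ is a function. The only requirements which $(q,r,f)$ may fail come from points $(\alpha,\beta)\in\dom f_\iota\setminus\dom f_{\iota'}$ and $(\alpha,\beta')\in\dom f_{\iota'}\setminus\dom f_\iota$. For such points $\alpha\in u$, and hence $\beta\in u_\iota\setminus u$ and $\beta'\in u_{\iota'}\setminus u$. So $(\sigma,\alpha,\{\beta,\beta'\})\notin\dom q$. Since $\sigma\notin J$, we can extend $q$ in $\QQ^*$ by choosing the required side at each of these finitely many triples. This gives a common extension of the two conditions.
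\end{proof}

Over $W[G]$ we define a finite support ccc iteration $(\RR_\nu:\nu\le\kappa)$.
\begin{itemize}
\item At an even stage the bookkeeping provides a name for a poset on $\omega_1$ or, if $\kappa^{<\kappa}=\kappa$, on a given ordinal below $\kappa$. We force with this poset if it is ccc, and with the trivial poset otherwise.
\item At an odd stage $\nu$ the bookkeeping provides an $\RR_\nu$-name $\dot Y$ for a subset of $\omega_1$. We choose $\sigma$ such that $\RR_\nu*\DD(\sigma,\dot Y)$ is ccc, and force with $\DD(\sigma,\dot Y)$.
\end{itemize}
For $\nu<\kappa$ the forcing $\RR_\nu$ has a dense subset of size less than $\kappa$. If all factors have size at most $\aleph_1$, the bound is $|\nu|+\aleph_1$; otherwise we use that $\kappa$ is regular. So by Lemma \ref{fresh} the choice at odd stages is always possible. The bookkeeping is the usual one for Martin's Axiom: every nice name of either kind over an initial segment of the iteration is considered at a later stage.

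Let $W^*$ be the final model. It is a ccc extension of $W$.

\begin{lemma}
In $W^*$ we have $2^{\aleph_0}=\kappa$ and $\MA_{\omega_1}$, and we have $\MA$ if $\kappa^{<\kappa}=\kappa$. Moreover $H(\omega_2)$ has a lightface definable wellorder.
\end{lemma}

\begin{proof}
The forcing $\QQ*\dot\RR_\kappa$ is ccc, has size $\kappa$ and adds $\kappa$ Cohen reals, so $2^{\aleph_0}=\kappa$. The claims about Martin's Axiom follow as usual, since no ccc poset presented by the bookkeeping was refused.

Every $Y\subset\omega_1$ in $W^*$ appears at a bounded stage, because $\operatorname{cf}(\kappa)>\omega_1$. It is then coded at an odd stage, so $Y=Y_\sigma$ for some $\sigma$. By Corollary \ref{criterion}, it remains to find a lightface definable partial function on $B$ which sends $b_{\omega_1\cdot\sigma}$ to $Y_\sigma$ for all $\sigma$.

The sequence $(b_{\omega_1\cdot\sigma+\eta}:\eta<\omega_1)$ is an element of $H(\omega_2)$. It is definable from its first term, as the increasing enumeration of the $\lhd$-interval of type $\omega_1$ which starts there. The function $X$ sends its term with index $2\cdot\pi(\alpha,s)$ to a code for $T(\sigma,\alpha,s)$. So Theorem \ref{robust} and (\ref{read}) define the colorings $c_{\sigma,\alpha}$, and hence $Y_\sigma$, uniformly from $b_{\omega_1\cdot\sigma}$. It does not matter what this definition yields for the other branches.
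\end{proof}

The last step is Solovay's argument.

\begin{corollary}
In $W^*$ there is a $\Delta^2_1$ wellorder of the reals.
\end{corollary}

\begin{proof}
Let $\vec d=(d_\alpha:\alpha<\omega_1)$ be any sequence of pairwise almost disjoint infinite subsets of $\omega$. Being such a sequence is a first-order property over $(H(\omega_1),\in,\vec d)$. By $\MA_{\omega_1}$, every subset of $\omega_1$ has the form $\{\alpha:r\cap d_\alpha\text{ is infinite}\}$ for some $r\subset\omega$. So quantifiers over subsets of $\omega_1$, and hence over codes for elements of $H(\omega_2)$, can be replaced by quantifiers over reals. This translates the definition of our wellorder, restricted to the reals, into a first-order formula over $(H(\omega_1),\in,\vec d)$. The translation is correct for every $\vec d$. Quantifying $\vec d$ existentially or universally gives a $\Sigma^2_1$ and a $\Pi^2_1$ definition.
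\end{proof}

Each of the finitely many steps leading to $W^*$ preserves $\omega_1$, has the $\aleph_2$-cc and has size at most $\kappa$. So the whole forcing preserves cofinalities and has size $\kappa$. This completes the proof of the first main theorem.

\section{Arbitrary values of $2^{\aleph_0}$ and $2^{\aleph_1}$}

So far we have not used that $X$ lists all subsets of $\omega_1$ in $W$. This property lets us wellorder a ccc extension by names, provided that the generic filter is definable.

\begin{theorem}
Assume $\CH$, and let $\kappa\le\lambda$ be infinite with $\kappa^{\aleph_0}=\kappa$ and $\lambda^{\aleph_1}=\lambda$. Build $W$ for $\lambda$, and let $\BB$ be the finite support product of the trees $T_\xi$, $\xi<\kappa$. Then $\BB$ is ccc in $W$, and it forces $2^{\aleph_0}=\kappa$, $2^{\aleph_1}=\lambda$ and that $H(\omega_2)$ has a lightface definable wellorder.
\end{theorem}

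\begin{proof}
By freeness $\BB$ is ccc, and it has size $\kappa$. Like every finite support product of $\kappa$ nontrivial forcings, it adds $\kappa$ Cohen reals. We still have $\kappa^{\aleph_0}=\kappa$ in $W$, since no $\omega$-sequences of ordinals were added. Counting names gives $2^{\aleph_0}=\kappa$ and $2^{\aleph_1}=\lambda$.

Let $G$ be $\BB$-generic and let $\xi<\kappa$. We claim that the generic branch is the only cofinal branch of $T_\xi$ in $W[G]$. Let $t\in T_\xi$ be off the generic branch, and let $s$ be the node of the same height on it. Let $\BB'$ be the part of $\BB$ below the condition which has $s$ in coordinate $\xi$. By freeness all finite subproducts of $\BB'\times T_\xi^t$ are ccc; here we split each of the other trees into its countably many cones at the height of $t$. So $\BB'\times T_\xi^t$ is ccc, and $T_\xi^t$ is Suslin in $W[G]$. This proves the claim.

Identify $p\in\BB$ with the finite set $\{(b_{2\xi},p(\xi)):\xi\in\dom p\}$, which is an element of $H(\omega_2)^W$. In $W[G]$, call a finite set of pairs \emph{realized} if, for each of its members $(b,t)$, we have $b\in B$ and $X(b)$ codes a tree with a cofinal branch through $t$. This notion is lightface definable by Theorem \ref{robust}. By the claim, a condition is realized if and only if it belongs to $G$.

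If $b\in B$ and $X(b)$ codes a set $\tau$, put
\[
v(b)=\{\alpha<\omega_1:(\check\alpha,p)\in\tau\text{ for some realized }p\}.
\]
Every subset of $\omega_1$ in $W[G]$ has a nice name $\tau$. By the ccc $\tau\in H(\omega_2)^W$, so $\tau$ is coded by some $X_\xi$. Hence $v$ is a lightface definable partial function from $B$ onto $P(\omega_1)$, and Corollary \ref{criterion} applies.
\end{proof}

As before, the whole forcing has size $\lambda$ and preserves cofinalities. This gives the second main theorem.

\section{Some questions}

Three problems are left open by our methods. Our definitions use several alternations of quantifiers over $H(\omega_2)$, mostly in order to recover $A$.

\begin{question}
Can one force, over an arbitrary ground model, $\MA$ and $2^{\aleph_0}>\aleph_2$ together with a wellorder of $H(\omega_2)$ which is $\Sigma_2$ over $H(\omega_2)$ without parameters?
\end{question}

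We need $\CH$ in the ground model. If it fails, it has to be forced first, and this collapses cardinals.

\begin{question}
Does every model of $\mathsf{ZFC}$ have a cardinal preserving set generic extension with a lightface definable wellorder of $H(\omega_2)$?
\end{question}

Our passage to a $\Delta^2_1$ definition uses $\MA_{\omega_1}$, which implies that the continuum has cofinality at least $\omega_2$.

\begin{question}
Are large cardinals compatible with $2^{\aleph_0}=\aleph_{\omega_1}$ and a $\Delta^2_1$ wellorder of the reals?
\end{question}

\end{document}
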